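\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\Pa}{\mathbf{p}}
\newcommand{\lS}{\leq_S}
\newcommand{\lT}{\leq_T}
\newcommand{\lK}{\leq_K}
\newcommand{\titre}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\ite}{\par\smallskip\noindent$\bullet$~}

\title{Catalan intervals and shellings of triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Intervals of the Stanley lattice correspond bijectively to realizers (Schnyder woods) of triangulations. Bernardi and Bonichon showed that this correspondence takes Tamari intervals onto minimal realizers, and Kreweras intervals onto realizers that are both minimal and maximal. We give a short, self-contained proof. The triangulation is grown one vertex at a time: the lower Dyck path records the position of the new vertex on the boundary, and the upper path records the length of the boundary. The boundary then behaves as a pair of stacks, and the Tamari theorem reduces to a comparison of their heights. The Kreweras intervals are those for which vertices leave the boundary youngest first.
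\end{abstract}

\section{Introduction}
A \emph{Dyck path} of size $n$ is a word with $n$ letters $N$ and $n$ letters $S$ in which no prefix has more $S$'s than $N$'s. Three classical lattices live on these paths. The \emph{Stanley lattice} compares their heights, the \emph{Tamari lattice} comes from rotations in binary trees, and the \emph{Kreweras lattice} comes from refinement of non-crossing partitions. An \emph{interval} is a pair $(P,Q)$ with $P\leq Q$. By results of Chapoton \cite{Cha} and Kreweras \cite{Kre}, the Tamari and Kreweras lattices have respectively
\[
\frac{2\,(4n+1)!}{(n+1)!\,(3n+2)!}\qquad\text{and}\qquad\frac{1}{2n+1}\binom{3n}{n}
\]
intervals. The first number also counts triangulations with $n$ internal vertices \cite{Tut}, and the second counts the stacked ones.

Bernardi and Bonichon \cite{BB} explained both coincidences with one bijection $\Phi$, going back to \cite{Bon}, from Stanley intervals to realizers of triangulations. Their main theorem states that $(P,Q)$ is a Tamari interval exactly when $\Phi(P,Q)$ is minimal. They also showed that it is a Kreweras interval exactly when $\Phi(P,Q)$ is both minimal and maximal. Their proof constructs the three trees of a realizer one after the other, using Euler's formula and a case analysis of corners. It then imports characterizations of minimal and maximal realizers from \cite{BGH}, and treats each direction of each theorem by induction on the area between $P$ and $Q$. Fusy and Humbert \cite{FH} later obtained the Tamari theorem as a case of a more general result, by way of separating decompositions, two-book embeddings, arc diagrams and generalized bracket vectors. Different bijections for Tamari intervals were found by Fang \cite{Fang} and by Fang, Fusy and Nadeau \cite{FFN}.

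We prove the theorems of \cite{BB}, for the same bijection $\Phi$, by building the three trees together. Each step adds a vertex $u_j$ and rewrites the boundary as
\[
A_jX_jB_j\ \longrightarrow\ A_j\,u_j\,B_j ,
\]
where $|A_j|$ is a height of $P$ and $|A_j|+|B_j|$ is the corresponding height of $Q$. A directed triangle of the realizer is visible in these words at the step that completes it. The Tamari theorem then takes three implications of a few lines each (Proposition~\ref{prop:tamari}). In this proof and in the Kreweras case the interval and its realizer stay fixed, so nothing has to be followed along covering relations. No result about realizers is assumed, not even the existence of a minimal one. Outside the counting corollaries, we take for granted only the textbook encodings of trees and non-crossing partitions by Dyck paths.

The tools are not new. Our shellings are the canonical orderings of de Fraysseix, Pach and Pollack \cite{FPP}. Their link with realizers, including the greedy rule of Proposition~\ref{prop:greedy}, is classical; see Brehm \cite{Bre} and also \cite{BBC}. They were used to encode triangulations in \cite{HKL}. For related encodings of realizers by lattice walks, see \cite{FPS,LSW,Bia}. Lemma~\ref{lem:bracket} is the bracket vector criterion of Huang and Tamari \cite{HT}, versions of which serve the same purpose in \cite{FH,FFN}. Finally, condition (ii) in each of Propositions~\ref{prop:tamari} and~\ref{prop:kreweras} has a counterpart in \cite{BB}: the monotonicity of $e_j(Q)-e_j(P)$ along the branches of $T_0$, and the description of $T_1$ in terms of $Q$. What we add is the direct passage, through the boundary words, from these conditions to directed triangles on one side and to bracket vectors on the other.

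Section~\ref{sec:lattices} describes the three orders and Section~\ref{sec:stanley} constructs $\Phi$. Tamari intervals are treated in Section~\ref{sec:tamari} and Kreweras intervals in Section~\ref{sec:kreweras}.

\section{The three Catalan lattices}\label{sec:lattices}

\titre{Dyck paths.}
Throughout, $P=NS^{\alpha_1}\cdots NS^{\alpha_n}$ and $Q=NS^{\beta_1}\cdots NS^{\beta_n}$ are Dyck paths of size $n\geq1$. The factor $S^{\alpha_j}$ is the $j$th \emph{descent} of $P$, and it ends at height $e_j(P)=j-\alpha_1-\cdots-\alpha_j$. This identifies Dyck paths with the integer sequences such that
\begin{equation}\label{eq:dyck}
e_0=e_n=0\qquad\text{and}\qquad 0\leq e_j\leq e_{j-1}+1\quad(1\leq j\leq n).
\end{equation}
Number the $N$ steps from $0$ to $n-1$. Step $i$ starts at height $e_i(P)$, and the $S$ step matched with it, as parentheses are matched, lies in the descent numbered
\[
m_P(i)=\min\{j>i:\ e_j(P)\leq e_i(P)\}.
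\]
An $S$ step closes the latest $N$ step that is still open. Hence
\begin{gather}
m_P^{-1}(j)\text{ consists of the $\alpha_j$ largest elements of }\{i:\ i<j\leq m_P(i)\},\label{eq:lifo}\\
i\leq k<m_P(i)\ \Longrightarrow\ m_P(k)\leq m_P(i).\label{eq:nest}
\end{gather}
In particular $m_P$ determines $P$.

\titre{Stanley lattice.}
We write $P\lS Q$ when $e_j(P)\leq e_j(Q)$ for all $j$.

\titre{Tamari lattice.}
A binary tree is a leaf or a pair $(t_1,t_2)$ of binary trees. The bijection $\sigma$ to Dyck paths sends a leaf to the empty word and $(t_1,t_2)$ to $\sigma(t_1)N\sigma(t_2)S$. A \emph{rotation} replaces a subtree $((t_1,t_2),t_3)$ by $(t_1,(t_2,t_3))$. We write $P\lT Q$ when a sequence of rotations leads from $\sigma^{-1}(P)$ to $\sigma^{-1}(Q)$. A rotation moves one $S$ step to the right, so $P\lT Q$ implies $P\lS Q$.

\begin{lemma}[\cite{HT}]\label{lem:bracket}
We have $P\lT Q$ if and only if $m_P(i)\leq m_Q(i)$ for all $i$.
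\end{lemma}

\begin{proof}
Give each node of $\sigma^{-1}(P)$ the number of its $N$ step. The right subtree of node $i$ consists of the nodes $i+1,\ldots,m_P(i)-1$. So the rotation involving a left child $i$ and its parent $k$ raises $m_P(i)$ from $k$ to $m_P(k)$, and changes no other value. This proves necessity.

Conversely, suppose $m_P\leq m_Q$ and $P\neq Q$. Take the least $i$ with $m_P(i)<m_Q(i)$ and put $k=m_P(i)$. Node $i$ is not the root, since $k<n$. If it were the right child of a node $h$, then $h<i$ and $m_Q(h)=m_P(h)=k$, and \eqref{eq:nest} would give $m_Q(i)\leq k$. So $i$ is a left child, with parent $k$. Rotating raises $m_P(i)$ to $m_P(k)\leq m_Q(k)\leq m_Q(i)$, where the last inequality is \eqref{eq:nest}. Thus $m_P\leq m_Q$ is preserved, and by repeating this we reach $Q$.
\end{proof}

\titre{Kreweras lattice.}
A partition of $\{0,\ldots,n-1\}$ is \emph{non-crossing} if there are no $a<b<c<d$ with $a,c$ in one class and $b,d$ in another. The bijection $\theta$ sends it to the Dyck path in which $\alpha_j$ is the size of the class with maximum $j-1$, or $0$ if there is no such class. We write $P\lK Q$ when $\theta^{-1}(P)$ refines $\theta^{-1}(Q)$.

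The fibres of $m_P$ are non-crossing by \eqref{eq:nest}. By \eqref{eq:lifo}, a non-empty fibre $m_P^{-1}(j)$ has size $\alpha_j$ and maximum $j-1$. So the fibres are the classes of $\theta^{-1}(P)$, and
\begin{equation}\label{eq:krew}
P\lK Q\iff m_Q(i)=m_Q\bigl(m_P(i)-1\bigr)\text{ for all }i.
\end{equation}
Since $m_Q(k)>k$ for all $k$, the relation $P\lK Q$ implies $m_P\leq m_Q$, that is, $P\lT Q$.

\section{Stanley intervals and realizers}\label{sec:stanley}

\subsection{Triangulations and their realizers}
A \emph{triangulation} is a simple plane graph, taken up to deformation, whose faces are all triangles. Its three external vertices are named $v_0,v_1,v_2$ counterclockwise, and its \emph{size} is the number of internal vertices. An oriented edge of color $c$ is a \emph{$c$-tail} at its origin and a \emph{$c$-head} at its end.

\begin{Def}[\cite{Sch}]
A \emph{realizer} is a triangulation whose internal edges are oriented and colored $0,1,2$ subject to two conditions.
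\begin{enumerate}
\item \emph{Tree condition.} The $c$-edges form a tree $T_c$ on $v_c$ and the internal vertices, oriented toward $v_c$.
\item \emph{Schnyder condition.} The edges at an internal vertex read clockwise: the $0$-tail, the $1$-heads, the $2$-tail, the $0$-heads, the $1$-tail, the $2$-heads. Any group of heads may be empty.
\end{enumerate}
\end{Def}

Let $\Pa_c(u)$ be the parent of $u$ in $T_c$. A triple $(u,v,w)$ of internal vertices is
\begin{align*}
&\text{a \emph{cw-triangle} if}&&\Pa_0(u)=v,\quad \Pa_2(v)=w,\quad \Pa_1(w)=u,\\
&\text{a \emph{ccw-triangle} if}&&\Pa_0(u)=v,\quad \Pa_1(v)=w,\quad \Pa_2(w)=u.
\end{align*}
These triangles need not be faces. As in \cite{BB}, \emph{minimal} means without cw-triangles and \emph{maximal} means without ccw-triangles.

Given a realizer $R$ of size $n$, walk clockwise around $T_0$ from the external corner of $v_0$. Write $N$ for each edge followed away from $v_0$ and $S$ for each edge followed toward it, and call the resulting word $P$. Let $u_0,\ldots,u_{n-1}$ be the internal vertices in order of first visit (the \emph{preorder}), and put $u_n=v_1$. Let $Q=NS^{\beta_1}\cdots NS^{\beta_n}$, where $\beta_j$ counts the $1$-heads at $u_j$. We set $\Psi(R)=(P,Q)$.

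\begin{thm}[\cite{Bon,BB}]\label{thm:stanley}
The mapping $\Psi$ sends the realizers of size $n$ bijectively onto the Stanley intervals of size $n$.
\end{thm}

The bijection $\Phi$ of \cite{BB} is $\Psi^{-1}$. We prove the theorem by constructing this inverse.

\subsection{Shellings}

\begin{Def}
A \emph{shelling} of size $n$ is a sequence of words $F_{-1},F_0,\ldots,F_n$ in the letters $u_0,\ldots,u_n$ such that $F_{-1}$ is empty, $F_n=u_n$, and
\[
F_{j-1}=A_jX_jB_j,\qquad F_j=A_j\,u_j\,B_j\qquad(0\leq j\leq n)
\]
for some possibly empty words $A_j,X_j,B_j$. We say that step $j$ \emph{covers} the letters of $X_j$, and that $u_i$ is \emph{older} than $u_j$ if $i<j$. The shelling is \emph{depth-first} if $A_j$ is a prefix of $A_{j-1}u_{j-1}$ for all $j\geq1$.
\end{Def}

In a depth-first shelling, view $A_ju_j$ as a \emph{left stack} and $B_j$ as a \emph{right stack}, with their tops facing each other. Step $j$ moves some letters one by one from the left stack to the right stack, pops $X_j$ from the right stack, and pushes $u_j$ on the left stack. In particular, the letters of $A_j$ go from oldest to youngest, and $A_iu_i$ is a prefix of $A_j$ whenever $u_i\in A_j$.

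\titre{From intervals to shellings.}
A shelling is a choice of integers $a_j=|A_j|\geq0$ and $b_j=|B_j|\geq 0$ that vanish for $j=0$ and $j=n$ and satisfy $a_j+b_j\leq a_{j-1}+b_{j-1}+1$. It is depth-first when also $a_j\leq a_{j-1}+1$. Comparing with \eqref{eq:dyck}, we see that
\begin{equation}\label{eq:dict}
e_j(P)=|A_j|,\qquad e_j(Q)=|A_j|+|B_j|
\end{equation}
defines a bijection between depth-first shellings and Stanley intervals. We have $|X_j|=e_{j-1}(Q)+1-e_j(Q)=\beta_j$ for $j\geq1$. Since $u_i$ enters the left stack in position $e_i(P)+1$, we also have
\begin{equation}\label{eq:left}
u_i\in A_j\iff i<j<m_P(i).
\end{equation}

\titre{From shellings to realizers.}
Draw the \emph{base edge} $v_0v_2$ horizontally, with $v_0$ on the left. We grow a graph below it, whose lower boundary after step $j$ is the path $v_0F_jv_2$, called the \emph{front}. At step $j$, place $u_j$ below the front and draw
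\begin{itemize}\setlength{\itemsep}{0pt}
\item a $0$-edge from $u_j$ to the last letter of $v_0A_j$,
\item a $1$-edge from each letter of $X_j$ to $u_j$,
\item a $2$-edge from $u_j$ to the first letter of $B_jv_2$.
\end{itemize}
At the end, put $v_1=u_n$ and forget the colors and directions of its two external edges.

For example, take $Q=NNSNSS$. With $P=NNSSNS$, the words $F_0,\ldots,F_3$ are $u_0$, $u_0u_1$, $u_2u_1$, $u_3$. With $P=NSNNSS$, they are $u_0$, $u_1u_0$, $u_1u_2$, $u_3$. Both shellings build the octahedron. The first has the ccw-triangle $(u_1,u_0,u_2)$ and the second has the cw-triangle $(u_2,u_1,u_0)$.

\begin{lemma}\label{lem:build}
Every shelling builds a realizer $R$. If it is the depth-first shelling of $(P,Q)$, then $\Psi(R)=(P,Q)$.
\end{lemma}

\begin{proof}
Each new vertex is joined to at least two consecutive vertices of a path, so the graph is simple and its faces are triangles. A vertex is created with its $0$-tail, $1$-heads and $2$-tail in clockwise order. While on the front, it receives $0$-heads, each of which becomes its right front edge, and $2$-heads, each of which becomes its left front edge. When it is covered, its $1$-tail is drawn between these two groups. This is the Schnyder condition. Following $0$-edges or $2$-edges leads through older and older vertices to $v_0$ or $v_2$ respectively, and following $1$-edges leads through younger and younger vertices to $v_1$. This is the tree condition.

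Suppose the shelling is depth-first. By induction, $v_0A_ju_j$ is the path of $T_0$ from $v_0$ to $u_j$, for $j<n$. Each new vertex is thus attached to the path from $v_0$ to the previous one, and it comes clockwise after the existing children of its parent. So $u_0,\ldots,u_{n-1}$ is the preorder. The parent of $u_j$ has depth $|A_j|=e_j(P)$, so the walk around $T_0$ spells $P$. Finally, $u_j$ has $|X_j|=\beta_j$ incoming $1$-edges.
\end{proof}

\begin{lemma}\label{lem:peel}
Every realizer is built by a depth-first shelling.
\end{lemma}

\begin{proof}
Regard $v_1v_0$ as a $0$-edge and $v_1v_2$ as a $2$-edge, both leaving $v_1$. Apart from the base edge, $v_0$ then has only $0$-heads and $v_2$ only $2$-heads. We delete vertices one at a time. The remaining graph $G$ will be bounded by the base edge and a simple path $v_0Fv_2$, the front. As long as $F$ is non-empty, we maintain two properties:
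\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] each front edge is a $0$-edge pointing left or a $2$-edge pointing right;
\item[(b)] no $1$-edge of $G$ has its origin on the front.
\end{enumerate}
They hold at the start, when $F=v_1$.

The first front edge points left and the last points right. Let $u$ be the origin of the first one that points right, and write $F=AuB$. The two front edges at $u$ are its $0$-tail and its $2$-tail, so its other edges in $G$ are $1$-heads. List their origins from left to right as a word $X$. By (b), they are off the front. As the internal faces at $u$ are triangles, deleting $u$ leaves the simple path $v_0AXBv_2$ as the new front.

Property (b) persists because the $1$-edges leaving $X$ have been deleted. For (a), suppose that $AXB$ is non-empty, and let $xy$ be a new front edge, with $x$ on the left. Clockwise around $x$, it comes just before $xu$, which is a $0$-head or the $1$-tail at $x$. By the Schnyder condition, $xy$ is a $0$-head or the $2$-tail at $x$, as required. (If $x=v_0$, it is a $0$-head.)

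When $F$ becomes empty, only the base edge is left. Read backward, the deletions form a shelling that builds the realizer. All edges of $v_0A$ point left, so the vertex deleted just after $u$ is not to the left of the last letter of $A$. Hence the shelling is depth-first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stanley}]
Let $\Phi(P,Q)$ be the realizer built by the depth-first shelling of $(P,Q)$. Then $\Psi\circ\Phi$ is the identity by Lemma~\ref{lem:build}, and $\Phi$ is onto by Lemma~\ref{lem:peel}.
\end{proof}

\section{Tamari intervals}\label{sec:tamari}

We come to the main theorem of \cite{BB}.

\begin{thm}\label{thm:tamari}
The mapping $\Phi$ sends the Tamari intervals of size $n$ bijectively onto the minimal realizers of size $n$.
\end{thm}

Each triangulation carries exactly one minimal realizer, a known fact that we reprove in Proposition~\ref{prop:greedy}. With Tutte's formula \cite{Tut}, this gives Chapoton's count.

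\begin{cor}
Tamari intervals of size $n$ are in bijection with triangulations of size $n$. There are $\frac{2(4n+1)!}{(n+1)!(3n+2)!}$ of them.
\end{cor}

As Tamari intervals are Stanley intervals, the theorem is contained in the next statement.

\begin{prop}\label{prop:tamari}
For a Stanley interval $(P,Q)$ and its depth-first shelling, the following are equivalent:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[\rm(i)] $\Phi(P,Q)$ is minimal;
\item[\rm(ii)] $B_i$ is a suffix of $B_j$ whenever $u_i\in A_j$;
\item[\rm(iii)] $P\lT Q$.
\end{enumerate}
\end{prop}

\begin{proof}
By construction, $(u_j,u_i,w)$ is a cw-triangle exactly when $A_j=A_iu_i$, the word $B_i$ begins with $w$, and $w\in X_j$.

\ite (i)$\Rightarrow$(ii). We use induction on $j$. If $A_j$ is non-empty, write $A_j=A_iu_i$. The claim holds for the letters of $A_i$ at step $i$, so it suffices to show that $B_i$ is a suffix of $B_j$. Either $i=j-1$ or $u_i\in A_{j-1}$. So $B_i$ is a suffix of $B_{j-1}$, and therefore of $X_jB_j$. If it were longer than $B_j$, its first letter would lie in $X_j$ and give a cw-triangle.

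\ite (ii)$\Rightarrow$(iii). If $i<j<m_P(i)$, then $u_i\in A_j$ by \eqref{eq:left}, so $|A_j|>|A_i|$ and $|B_j|\geq|B_i|$. Adding gives $e_j(Q)>e_i(Q)$. Hence $m_Q(i)\geq m_P(i)$, and Lemma~\ref{lem:bracket} applies.

\ite (iii)$\Rightarrow$(i). Suppose that $(u_j,u_i,w)$ is a cw-triangle. Then $|A_j|=|A_i|+1$. Step $j$ pops $w$, which sits at height $|B_i|$ in the right stack, so $|B_j|\leq|B_i|-1$. Adding gives $e_j(Q)\leq e_i(Q)$. Hence $m_Q(i)\leq j<m_P(i)$, contrary to Lemma~\ref{lem:bracket}.
\end{proof}

This proves Theorem~\ref{thm:tamari}. The same words show how to read the Tamari interval directly from an uncolored triangulation. A \emph{chord} is an edge joining two non-consecutive vertices of the front $v_0Fv_2$, and a letter of $F$ is \emph{free} if it is on no chord. There is a free vertex strictly between the ends of any chord. Indeed, take a chord of least span among those nested weakly within it; by planarity, the vertices strictly between its ends are free. The base edge is a chord, so every non-empty $F$ has a free vertex. Deleting it puts its neighbors in the interior onto the front in its place, as in Lemma~\ref{lem:peel}. Starting from $F=v_1$ and always deleting the leftmost free vertex, we obtain, in reverse, the \emph{greedy shelling} of the triangulation.

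\begin{prop}[\cite{OdM,Pro,Bre}]\label{prop:greedy}
A triangulation has exactly one minimal realizer. Its depth-first shelling is the greedy shelling.
\end{prop}

\begin{proof}
Take the depth-first shelling of a minimal realizer. After step $j$, the vertex $u_j$ is free. Each $u_i\in A_j$ is on a chord, because $\Pa_2(u_i)$ lies in $B_jv_2$ by Proposition~\ref{prop:tamari}(ii). So the shelling is greedy, which proves uniqueness.

Now take the realizer built by the greedy shelling, and suppose $\Pa_0(u_j)=u_i$. After step $j$, the vertex $u_i$ is on a chord $u_iz$. No free vertex lies to the left of $u_j$, so $z$ is in $B_jv_2$. The chord is not a $1$-edge, since neither end has been covered. Its ends were therefore consecutive on the front just after it was drawn. The letters of $X_j$ lie between them in $v_0F_{j-1}v_2$, so they are younger than $u_i$. Hence $\Pa_2(u_i)\notin X_j$, and there is no cw-triangle.
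\end{proof}

\section{Kreweras intervals}\label{sec:kreweras}

\begin{thm}[\cite{BB}]\label{thm:kreweras}
The mapping $\Phi$ sends the Kreweras intervals of size $n$ bijectively onto the realizers of size $n$ that are both minimal and maximal.
\end{thm}

A triangulation is \emph{stacked} if it can be reduced to a triangle by repeatedly deleting an internal vertex of degree $3$.

\begin{prop}[\cite{BB}]\label{prop:stacked}
The realizers that are both minimal and maximal are exactly the realizers of stacked triangulations.
\end{prop}

By Proposition~\ref{prop:greedy}, a stacked triangulation then has only one realizer. So Kreweras intervals are in bijection with stacked triangulations, whose classical encoding by ternary trees gives the count $\frac1{2n+1}\binom{3n}{n}$.

Both statements come from the next proposition. Call step $j$ \emph{orderly} if every letter of $X_j$ is younger than every letter of $A_jB_j$.

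\begin{prop}\label{prop:kreweras}
For a Stanley interval $(P,Q)$ and its depth-first shelling, the following are equivalent:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[\rm(i)] $\Phi(P,Q)$ is minimal and maximal;
\item[\rm(ii)] every step is orderly;
\item[\rm(iii)] $P\lK Q$.
\end{enumerate}
\end{prop}

\begin{proof}
We make two observations. First, letters keep their relative order on the front. So a letter that shares a front with $u_k$ and is older than $u_k$ belongs to $A_k$ if it is on the left of $u_k$, and to $B_k$ if it is on the right.

Second, put $Y_j=\{u_i:\ m_Q(i)=j\}$ and suppose that the steps before $j$ are orderly. By induction and \eqref{eq:lifo} applied to $Q$, the letters of $F_{j-1}$ are the $u_i$ with $i<j\leq m_Q(i)$, and the $\beta_j$ youngest of them form $Y_j$. Step $j$ is then orderly if and only if it covers exactly $Y_j$.

\ite (ii)$\Rightarrow$(i). In a cw-triangle $(u,v,w)$, the step creating $u$ covers $w$ and spares the younger vertex $v$. In a ccw-triangle $(u,v,w)$, the step creating $w$ covers $v$ and spares the younger vertex $u$.

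\ite (i)$\Rightarrow$(ii). Let $j$ be the first step that is not orderly. Some $x\in X_j$ is older than some $u_k\in A_jB_j$; fix $x$ and take the leftmost such $u_k$. If $u_k\in A_j$, then $x\in B_k$, which is impossible because $B_k$ is a suffix of $B_j$ by Proposition~\ref{prop:tamari}. So $u_k\in B_j$ and $x\in A_k$.

A letter of $F_{j-1}$ strictly between $x$ and $u_k$ either follows $x$ in $A_k$ or was created after $u_k$. In both cases it is younger than $x$. By its choice, $u_k$ is therefore the first letter of $B_j$. Let $v=\Pa_0(u_k)$ be the last letter of $A_k$. It is older than $u_k$ and the steps before $j$ are orderly, so it is still in $F_{j-1}$. It equals $x$ or lies between $x$ and $u_k$, so $v\in X_j$. Then $(u_k,v,u_j)$ is a ccw-triangle, contrary to (i).

\ite (ii)$\Rightarrow$(iii). By the second observation, each $u_i$ with $i<n$ is covered at step $m_Q(i)$. Put $k=m_P(i)-1$; by \eqref{eq:krew} we need $m_Q(i)=m_Q(k)$, and we may assume $k>i$. Step $k+1$ moves first $u_k$ and later $u_i$ to the right stack. As $u_k$ lies deeper, it is not covered before $u_i$. As it is younger, it is not covered after $u_i$.

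\ite (iii)$\Rightarrow$(ii). Let $j$ be the first step that is not orderly. Since $m_P\leq m_Q$, no letter of $Y_j$ is in $A_j$, by \eqref{eq:left}. The sets $X_j$ and $Y_j$ differ and have the same size, so there are $u_i\in X_j\setminus Y_j$ and $u_k\in Y_j\cap B_j$. By the second observation, $m_Q(i)>j$ and $i<k$. By the first, $u_i\in A_k$. Since $u_i\notin A_j$, \eqref{eq:left} gives
\[
k\leq m_P(i)-1<j=m_Q(k).
\]
Now \eqref{eq:nest} yields $m_Q(m_P(i)-1)\leq j<m_Q(i)$, contrary to \eqref{eq:krew}.
\end{proof}

Theorem~\ref{thm:kreweras} follows, since Kreweras intervals are Stanley intervals.

\begin{proof}[Proof of Proposition~\ref{prop:stacked}]
An internal vertex of degree $3$ has three tails and no head. Deleting it leaves a realizer with the same cw-triangles and ccw-triangles. Hence a realizer of a stacked triangulation has none.

Conversely, take the depth-first shelling of a minimal and maximal realizer of size $n\geq1$. Let $j\geq1$ be the first step with $X_j$ non-empty; it exists because $u_{n-1}\in X_n$. This step is orderly, so it covers $u_{j-1}$. That vertex was created with two edges and receives only one more. We delete it and conclude by induction on the size.
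\end{proof}

\begin{thebibliography}{99}\small
\setlength{\itemsep}{0pt}

\bibitem{BBC} M.~Badent, U.~Brandes and S.~Cornelsen. More canonical ordering. \emph{J. Graph Algorithms Appl.} 15 (2011), 97--126.

\bibitem{BB} O.~Bernardi and N.~Bonichon. Catalan's intervals and realizers of triangulations. arXiv:0704.3731. Published as: Intervals in Catalan lattices and realizers of triangulations, \emph{J. Combin. Theory Ser. A} 116 (2009), 55--75.

\bibitem{Bia} P.~Biane. Mating of discrete trees and walks in the quarter-plane. arXiv:2101.12590.

\bibitem{Bon} N.~Bonichon. A bijection between realizers of maximal plane graphs and pairs of non-crossing Dyck paths. \emph{Discrete Math.} 298 (2005), 104--114.

\bibitem{BGH} N.~Bonichon, C.~Gavoille and N.~Hanusse. An information-theoretic upper bound of planar graphs using triangulation. In \emph{STACS 2003}, Lecture Notes in Comput. Sci. 2607, 499--510.

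\bibitem{Bre} E.~Brehm. \emph{3-orientations and Schnyder 3-tree-decompositions}. Diploma thesis, Freie Universit\"at Berlin, 2000.

\bibitem{Cha} F.~Chapoton. Sur le nombre d'intervalles dans les treillis de Tamari. \emph{S\'em. Lothar. Combin.} 55 (2006), B55f.

\bibitem{Fang} W.~Fang. Planar triangulations, bridgeless planar maps and Tamari intervals. arXiv:1611.07922.

\bibitem{FFN} W.~Fang, \'E.~Fusy and P.~Nadeau. Tamari intervals and blossoming trees. arXiv:2312.13159.

\bibitem{FPP} H.~de~Fraysseix, J.~Pach and R.~Pollack. How to draw a planar graph on a grid. \emph{Combinatorica} 10 (1990), 41--51.

\bibitem{FH} \'E.~Fusy and A.~Humbert. Bijections for generalized Tamari intervals via orientations. arXiv:1906.11588.

\bibitem{FPS} \'E.~Fusy, D.~Poulalhon and G.~Schaeffer. Bijective counting of plane bipolar orientations and Schnyder woods. arXiv:0803.0400.

\bibitem{HKL} X.~He, M.-Y.~Kao and H.-I~Lu. Linear-time succinct encodings of planar graphs via canonical orderings. \emph{SIAM J. Discrete Math.} 12 (1999), 317--325.

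\bibitem{HT} S.~Huang and D.~Tamari. Problems of associativity: a simple proof for the lattice property of systems ordered by a semi-associative law. \emph{J. Combin. Theory Ser. A} 13 (1972), 7--13.

\bibitem{Kre} G.~Kreweras. Sur les partitions non crois\'ees d'un cycle. \emph{Discrete Math.} 1 (1972), 333--350.

\bibitem{LSW} Y.~Li, X.~Sun and S.~S.~Watson. Schnyder woods, SLE(16), and Liouville quantum gravity. arXiv:1705.03573.

\bibitem{OdM} P.~Ossona de Mendez. \emph{Orientations bipolaires}. PhD thesis, EHESS, Paris, 1994.

\bibitem{Pro} J.~Propp. Lattice structure for orientations of graphs. Manuscript, 1993; arXiv:math/0209005.

\bibitem{Sch} W.~Schnyder. Planar graphs and poset dimension. \emph{Order} 5 (1989), 323--343.

\bibitem{Tut} W.~T.~Tutte. A census of planar triangulations. \emph{Canad. J. Math.} 14 (1962), 21--38.

\end{thebibliography}
\end{document}
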